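\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\RCD}{\mathrm{RCD}}

\begin{document}

\title[Log-Sobolev Extremals and the Li--Yau Estimate]{A Short Proof of Regularity, Positivity and the Li--Yau Estimate for Log-Sobolev Extremals on $\RCD^*(K,N)$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Drapeau and Yin proved that the log-Sobolev functional on a compact $\RCD^*(K,N)$ space has non-negative extremal functions, that these are Lipschitz and positive, and that their logarithms satisfy a Li--Yau type estimate.
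We give a short proof of these results, with the same constant in the estimate.
Boundedness and positivity each follow from a first order linear differential inequality along the heat flow.
The Li--Yau estimate follows by inserting one test function into the weak Bochner inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,m)$ be a compact $\RCD^*(K,N)$ space with $m(X)=1$.
Given $\alpha_1\in\mathbb R$ and $\alpha_2>0$, this note concerns the minimizers in
\begin{equation}\label{eq:problem}
\begin{gathered}
\lambda:=\inf\left\{F(f)\colon f\in W^{1,2},\ \|f\|_2=1\right\},\\
F(f):=\int_X\left(|\nabla f|^2+\alpha_1f^2-\frac{\alpha_2}{2}f^2\log f^2\right)dm,
\end{gathered}
\end{equation}
which are called extremal functions.
On compact Riemannian manifolds, Rothaus \cite{Rot} established their existence and positivity, and Wang \cite{Wang} bounded the gradient of their logarithm by means of the maximum principle.

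Drapeau and Yin \cite{DY} carried both results over to the $\RCD^*(K,N)$ spaces of \cite{AGS14,EKS,AMS}, for $N\in(2,\infty)$.
Their first main theorem \cite[Theorem 3.2]{DY} says that non-negative extremal functions $u$ exist, solve the Euler--Lagrange equation, and are Lipschitz and positive.
Their second \cite[Theorem 4.1]{DY} gives, for $v=\log u+(\lambda-\alpha_1)/\alpha_2$ and $0<\beta<1$,
\begin{equation*}
|\nabla v|^2+(\alpha_2-\beta K)v\le\frac{N\alpha_2(1-\beta)}{4\beta}\left(1-\frac{\beta((2-\beta)K-\alpha_2)}{2\alpha_2(1-\beta)}\right)^2\quad m\text{-a.e.}
\end{equation*}
The proof of the first theorem uses an $L^p$ bootstrap for the resolvent, local gradient estimates for the Poisson equation, and the De Giorgi theory of Kinnunen and Shanmugalingam \cite{KS}.
The proof of the second uses the Hessian, measure-valued Laplacians, Kato's inequality, an Omori--Yau maximum principle modeled on that of Zhang and Zhu \cite{ZZ}, and the cut-off functions of Mondino and Naber \cite{MN}.
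Lu \cite{Lu} later treated other semilinear equations, also through measure-valued Laplacians and a maximum principle, for solutions assumed to be locally bounded and locally bounded away from zero.

We prove both theorems without any of these tools.
Besides the definition of the spaces and first order calculus, we quote two facts: the measure is doubling, and the heat semigroup $P_t$ maps bounded functions to Lipschitz functions.

The first result is Theorem \ref{thm:extremal}.
A multiple $w$ of $u$ solves $-\Delta w=\alpha_2w\log w$, so that $\frac{d}{dt}P_tw=-\alpha_2P_t(w\log w)$.
We apply to the right-hand side the elementary inequalities
\begin{equation}\label{eq:elementary}
c\log c+(1+\log c)(s-c)\ \le\ s\log s\ \le\ s\log c+\frac{s^2}{c},\qquad s\ge0,\ c>0,
\end{equation}
which express the convexity of $s\log s$ and the bound $\log(s/c)\le s/c$.
Taking for $c$ a negative power of $t$ in the second inequality bounds $w$ from above.
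Taking for $c$ a solution of $c'=-\alpha_2c\log c$ in the first bounds $w$ away from zero.
The idea of following $P_tu$ by means of the equation comes from Wang \cite{Wang}, see also \cite[Corollary 5.3]{DY}.
There it is used at the extremum points of a function already known to be continuous and positive.
Here \eqref{eq:elementary} lets us work in $L^2$ and obtain these properties.

The second result is Theorem \ref{thm:LY}.
We keep Wang's auxiliary function $g=|\nabla v|^2+(\alpha_2-\beta K)v$.
If the square in the Bochner inequality is completed in the variable $\Delta v$, one finds in the weak sense
\[
\Delta g+2\langle\nabla v,\nabla g\rangle\ge\kappa(g-M),
\]
where $\kappa>0$ and $M$ is exactly the desired bound.
Testing with $e^{2v}(g-M)_+$ then ends the proof.
Such truncations go back to Stampacchia.
In the $\RCD$ setting they appear, together with a Sobolev inequality, in the maximum principle of Jiang and Zhang \cite[Proposition 3.1]{JZ}, and with an exponential weight inside the proof of the Omori--Yau principle in \cite[Appendix A]{DY}, which follows \cite{ZZ}.
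The point here is that the inequality above can be tested directly.

Section \ref{sec:prelim} fixes the setting and proves two lemmas of a standard nature.
Section \ref{sec:extremal} treats existence, regularity and positivity, and Section \ref{sec:LY} the Li--Yau estimate.

\section{Preliminaries and notation}\label{sec:prelim}

In all that follows, $(X,d,m)$ is a compact $\RCD^*(K,N)$ space with $K\in\mathbb R$ and $N\in(1,\infty)$, and $m$ is a probability measure with full support.
The restriction $N>2$ of \cite{DY} is not needed.
We write $\|\cdot\|_p$ for the norm of $L^p=L^p(X,m)$, $\Lip$ for the space of Lipschitz functions, and $\Lip(f)$ for the Lipschitz constant of $f$.
Inequalities between functions hold $m$-a.e., and continuous representatives are chosen when they exist.
The letter $C$ denotes constants which depend only on the space and may change from line to line.

\subsection{Calculus and Heat Flow}
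We refer to \cite{GP} for the following material.
The energy $\int|\nabla f|^2dm$ is an $L^2$-lower semicontinuous Dirichlet form with domain $W^{1,2}\supseteq\Lip$.
Its generator $\Delta$ is characterized by $\int\phi\Delta f\,dm=-\int\langle\nabla f,\nabla\phi\rangle dm$ for all $\phi\in W^{1,2}$.
The Leibniz and chain rules hold in the algebra $W^{1,2}\cap L^\infty$, and $\langle\nabla f,\nabla f_+\rangle=|\nabla f_+|^2$.
If $f\in\Lip\cap D(\Delta)$ and $\Phi$ is $C^2$ near the range of $f$, then $\Phi(f)\in\Lip\cap D(\Delta)$ and
\begin{equation}\label{eq:chain}
\Delta\Phi(f)=\Phi'(f)\Delta f+\Phi''(f)|\nabla f|^2.
\end{equation}
The semigroup $P_t=e^{t\Delta}$ preserves order and constants, and is a contraction on every $L^p$.
By the spectral theorem, for $f\in L^2$,
\begin{equation}\label{eq:energy}
\lim_{t\downarrow0}\frac1t\int f(f-P_tf)\,dm=
\begin{cases}\int|\nabla f|^2dm&\text{if }f\in W^{1,2},\\ \infty&\text{otherwise,}\end{cases}
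\end{equation}
and $\|\Delta P_tf\|_2\le t^{-1/2}\||\nabla f|\|_2$ for $f\in W^{1,2}$.

\subsection{The RCD Condition and Two Lemmas}
We use four properties of $X$.
The first two belong to the Eulerian definition of the $\RCD^*(K,N)$ condition, see \cite{EKS,AMS}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} \textbf{Sobolev-to-Lip property:} if $f\in W^{1,2}$ and $|\nabla f|\le L$, then $\Lip(f)\le L$.
In particular, only constants have zero energy.
\item\label{P2} \textbf{Weak Bochner inequality:} if $f\in D(\Delta)$ with $\Delta f\in W^{1,2}$, and $0\le\phi\in D(\Delta)\cap L^\infty$ with $\Delta\phi\in L^\infty$, then
\begin{gather*}
\int|\nabla f|^2\Delta\phi\,dm\ge\int B(f)\phi\,dm,\\
B(f):=\frac2N(\Delta f)^2+2\langle\nabla f,\nabla\Delta f\rangle+2K|\nabla f|^2.
\end{gather*}
\item\label{P3} \textbf{Lipschitz regularization} (\cite[Theorem 6.5]{AGS14}): $\Lip(P_tf)\le Ct^{-1/2}\|f\|_\infty$ for $f\in L^\infty$ and $0<t\le1$.
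\item\label{P4} \textbf{Volume of balls:} there are $c_0>0$ and $\nu\ge1$ such that $m(B(x,r))\ge c_0r^{2\nu}$ for $x\in X$ and $0<r\le1$.
This is obtained by iterating the doubling property, which holds by the Bishop--Gromov inequality \cite[Theorem 6.2]{BS}.
\end{enumerate}

Ultracontractivity and the compact Sobolev embedding are well known; see \cite[Chapter 6]{BGL} for the semigroup approach to them.
As we need no sharp exponent, they can be derived quickly from \ref{P3} and \ref{P4}.

\begin{lemma}\label{lem:heat}
Let $q\in(2,4]$ be defined by $\nu(1/2-1/q)=1/4$.
\begin{enumerate}[label=\textit{(\roman*)}]
\item For $f\in L^1$ and $0<t\le1$, we have $\|P_tf\|_\infty\le Ct^{-\nu}\|f\|_1$.
\item The space $W^{1,2}$ embeds compactly into $L^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By density we may take $f$ bounded, so that $S:=\sup_{0<t\le1}t^\nu\|P_tf\|_\infty$ is finite.
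By \ref{P3}, $\Lip(P_tf)\le Ct^{-1/2}\|P_{t/2}f\|_\infty\le Ct^{-1/2-\nu}S$.
Let $0<\varepsilon\le1$.
Comparing $P_tf(x)$ with its average over $B(x,\varepsilon\sqrt t)$ and using \ref{P4}, we get
\[
t^\nu|P_tf(x)|\le c_0^{-1}\varepsilon^{-2\nu}\|f\|_1+C\varepsilon S.
\]
Choose $\varepsilon$ with $C\varepsilon\le1/2$ and take the supremum over $x$ and $t$.

(ii) Let $0<t\le1$.
From $(P_tf)^2\le P_t(f^2)$ and (i) we have $\|P_tf\|_\infty\le Ct^{-\nu/2}\|f\|_2$, hence $\|P_tf\|_q\le Ct^{-1/4}\|f\|_2$ by H\"older's inequality.
For $f\in W^{1,2}$, it follows that
\[
\|f-P_tf\|_q\le\int_0^t\|P_{s/2}\Delta P_{s/2}f\|_q\,ds\le C\||\nabla f|\|_2\int_0^ts^{-3/4}ds\le Ct^{1/4}\||\nabla f|\|_2.
\]
By (i), \ref{P3} and the Arzel\`a--Ascoli theorem, $P_t=P_{t/2}P_{t/2}$ is compact from $L^2$ to $C(X)$.
So the inclusion $W^{1,2}\to L^q$ is a norm limit of compact operators.
\end{proof}

The next lemma is the elementary part of an argument of Savar\'e \cite[Lemmas 2.6 and 3.2]{Sav}.

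\begin{lemma}\label{lem:Bochner}
Let $f\in\Lip\cap D(\Delta)$ with $\Delta f\in W^{1,2}\cap L^\infty$.
Then $|\nabla f|^2\in W^{1,2}\cap L^\infty$, and
\begin{equation*}
-\int\langle\nabla|\nabla f|^2,\nabla\phi\rangle\,dm\ge\int B(f)\phi\,dm\quad\text{for all }0\le\phi\in W^{1,2}\cap L^\infty.
\end{equation*}
\end{lemma}

\begin{proof}
We have $G:=|\nabla f|^2\in L^\infty$ and $B(f)\in L^2$.
For $0\le\phi\in L^\infty$, the function $\phi_t:=\frac1t\int_0^tP_s\phi\,ds$ is admissible in \ref{P2}, because $\Delta\phi_t=(P_t\phi-\phi)/t$.
Thus
\begin{equation}\label{eq:quotient}
\frac1t\int G(\phi-P_t\phi)\,dm\le-\int B(f)\phi_t\,dm.
\end{equation}
For $\phi=G$ the right-hand side is at most $\|B(f)\|_2\|G\|_2$, so $G\in W^{1,2}$ by \eqref{eq:energy}.
For $0\le\phi\in W^{1,2}\cap L^\infty$, let $t\downarrow0$ in \eqref{eq:quotient}, using the polarized form of \eqref{eq:energy} and $\phi_t\to\phi$ in $L^2$.
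\end{proof}

\section{Existence, regularity and positivity of extremal functions}\label{sec:extremal}

We now come to the first theorem of Drapeau and Yin.

\begin{theorem}\label{thm:extremal}
Let $\alpha_1\in\mathbb R$ and $\alpha_2>0$.
The infimum $\lambda$ in \eqref{eq:problem} is finite and is attained by a non-negative function.
For every non-negative extremal function $u$, the following hold.
\begin{enumerate}[label=\textit{(\roman*)}]
\item $u\in D(\Delta)$ and
\begin{equation}\label{eq:EL}
-\Delta u=\alpha_2u\log u+(\lambda-\alpha_1)u.
\end{equation}
If $\lambda\ne\alpha_1$, then $u$ is not constant.
\item $u\in\Lip$.
\item $\min_Xu>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:log}
If $u$ is a non-negative extremal function, then $v:=\log u+(\lambda-\alpha_1)/\alpha_2$ belongs to $\Lip\cap D(\Delta)$ and solves $-\Delta v=|\nabla v|^2+\alpha_2v$.
\end{corollary}

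The first two steps below are the classical variational argument, as in \cite{Rot,DY}.
The remaining three use only the equation.

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Let $q$ be as in Lemma \ref{lem:heat}.
The function $H(s):=s^2\log s^2$ is $C^1$ on $\mathbb R$, and since $q>2$,
\begin{equation}\label{eq:growth}
|H'(s)|\le C(1+|s|^{q/2}).
\end{equation}
\begin{enumerate}[label=\textbf{\textsc{Step \arabic*:}},wide]
\item \emph{Existence.}
If $f\in W^{1,2}$ and $\|f\|_2=1$, Jensen's inequality for the measure $f^2m$ and Lemma \ref{lem:heat} give
\[
\int H(f)\,dm\le\frac{2q}{q-2}\log\|f\|_q\le C+C\log\left(1+\int|\nabla f|^2dm\right).
\]
Hence $\lambda$ is finite and minimizing sequences are bounded in $W^{1,2}$.
As $F(|f|)\le F(f)$, Lemma \ref{lem:heat} provides a non-negative minimizing sequence $(f_n)$ converging in $L^q$ to some $u\ge0$ with $\|u\|_2=1$.
By \eqref{eq:growth} and the Cauchy--Schwarz inequality, $H(f_n)\to H(u)$ in $L^1$.
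Lower semicontinuity of the energy yields $u\in W^{1,2}$ and $F(u)=\lambda$.

\item \emph{The equation.}
Let $u$ be any non-negative extremal function.
By scaling, every non-zero $f\in W^{1,2}$ satisfies
\[
F(f)+\frac{\alpha_2}{2}\|f\|_2^2\log\|f\|_2^2-\lambda\|f\|_2^2\ge0,
\]
with equality at $f=u$.
Take $f=u+t\phi$ with $\phi\in W^{1,2}$ and differentiate at $t=0$, which is justified by \eqref{eq:growth} and $u,\phi\in L^q$.
This gives
\[
\int\langle\nabla u,\nabla\phi\rangle\,dm=\int\big(\alpha_2u\log u+(\lambda-\alpha_1)u\big)\phi\,dm.
\]
Since $u\in L^q$, we have $u\log u\in L^2$, and \eqref{eq:EL} follows.
If $u$ is constant, then $u=1$ and $\lambda=F(1)=\alpha_1$.
This proves (i).

From now on, put $\alpha:=\alpha_2$ and $w:=e^{(\lambda-\alpha_1)/\alpha}u$.
Then $-\Delta w=\alpha w\log w$, so $t\mapsto P_tw$ is a $C^1$ curve in $L^2$ on $[0,\infty)$ with
\begin{equation}\label{eq:flow}
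\frac{d}{dt}P_tw=-\alpha P_t(w\log w).
\end{equation}
Differential inequalities for this curve can be integrated as for scalar functions, because the non-negative functions form a closed convex cone in $L^2$.

\item \emph{Boundedness.}
For $0<t\le1$, apply $P_t$ to the second inequality in \eqref{eq:elementary} with $s=w$ and $c=t^{-\nu}$.
By \eqref{eq:flow} and Lemma \ref{lem:heat}(i),
\[
\frac{d}{dt}P_tw-\alpha\nu(\log t)P_tw\ \ge\ -\alpha t^\nu P_t(w^2)\ \ge\ -\alpha C\|w\|_2^2.
\]
The integrating factor $e^{\alpha\nu(t-t\log t)}$ increases from $1$ to $e^{\alpha\nu}$ on $(0,1]$.
Multiplying by it and integrating over $(0,1]$, we obtain
\[
w\le e^{\alpha\nu}\left(P_1w+\alpha C\|w\|_2^2\right).
\]
The right-hand side is bounded by Lemma \ref{lem:heat}(i).

\item \emph{Lipschitz continuity.}
By Step 3, $\Delta w=-\alpha w\log w$ is bounded.
Consider the identity
\[
w=P_1w-\int_0^1P_t\Delta w\,dt.
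\]
By \ref{P3} and Lemma \ref{lem:heat}(i), the integrand is a bounded continuous curve in $C(X)$ on $(0,1]$, so the integral converges in $C(X)$.
Then \ref{P3} gives
\[
\Lip(w)\le C\|w\|_\infty+C\|\Delta w\|_\infty\int_0^1t^{-1/2}dt<\infty,
\]
which is (ii).

\item \emph{Positivity.}
The kernel of $\Delta$ consists of the constants by \ref{P1}.
Hence $P_tw\to\int w\,dm>0$ in $L^2$ as $t\to\infty$, by the spectral theorem.
Applying $P_1$ and Lemma \ref{lem:heat}(i), we see that the convergence is uniform.
Fix $T,\delta>0$ with $P_Tw\ge\delta$, and let
\[
c(t):=\exp\left(e^{\alpha(T-t)}\log\delta\right),\qquad z(t):=P_tw-c(t).
\]
Then $c'=-\alpha c\log c$ and $z(T)\ge0$.
By \eqref{eq:flow} and the first inequality in \eqref{eq:elementary},
\[
z'=-\alpha P_t(w\log w-c\log c)\le-\alpha(1+\log c)\,z.
\]
Thus $z(t)\exp\big(\alpha\int_0^t(1+\log c(s))\,ds\big)$ is non-increasing on $[0,T]$.
It is non-negative at $t=T$, hence also at $t=0$.
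This says that $w\ge c(0)>0$, and proves (iii).\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
We have $v=\log w$, where $w\in\Lip\cap D(\Delta)$ is bounded away from zero.
By \eqref{eq:chain}, $v\in\Lip\cap D(\Delta)$ and $\Delta v=\Delta w/w-|\nabla v|^2=-\alpha_2v-|\nabla v|^2$.
\end{proof}

\section{Li--Yau estimate for the logarithm of extremal functions}\label{sec:LY}

As in \cite{DY}, the estimate is stated for arbitrary Lipschitz solutions of the equation in Corollary \ref{cor:log}.

\begin{theorem}\label{thm:LY}
Let $\alpha>0$, and let $v\in\Lip\cap D(\Delta)$ solve $-\Delta v=|\nabla v|^2+\alpha v$.
For every $\beta\in(0,1)$, we have $|\nabla v|^2+(\alpha-\beta K)v\le M$ $m$-a.e., where
\begin{equation}\label{eq:M}
M:=\frac{N\alpha(1-\beta)}{4\beta}\left(1-\frac{\beta((2-\beta)K-\alpha)}{2\alpha(1-\beta)}\right)^2
=\frac{N(2-\beta)^2(\alpha-\beta K)^2}{16\alpha\beta(1-\beta)}.
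\end{equation}
\end{theorem}

\begin{corollary}\label{cor:LY}
For every non-negative extremal function $u$, the estimate of Theorem \ref{thm:LY} holds with $\alpha=\alpha_2$ and $v=\log u+(\lambda-\alpha_1)/\alpha_2$.
If $0<\alpha_2\le K$, then $u$ is constant.
\end{corollary}

The two expressions in \eqref{eq:M} agree because $2\alpha(1-\beta)-\beta((2-\beta)K-\alpha)=(2-\beta)(\alpha-\beta K)$.
In the proof we apply Lemma \ref{lem:Bochner} twice: to $e^v$ for regularity, and then to $v$ for the inequality.

\begin{proof}[Proof of Theorem \ref{thm:LY}]
Set $\gamma:=\alpha-\beta K$, $\kappa:=2\alpha(1-\beta)/\beta>0$, and
\[
g:=|\nabla v|^2+\gamma v,\qquad h:=-\Delta v=|\nabla v|^2+\alpha v.
\]
Then
\begin{equation}\label{eq:linear}
h=g+\beta Kv,\qquad\beta K|\nabla v|^2=\alpha g-\gamma h.
\end{equation}
\begin{enumerate}[label=\textbf{\textsc{Step \arabic*:}},wide]
\item \emph{Regularity.}
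By \eqref{eq:chain}, $e^v\in\Lip\cap D(\Delta)$ and $\Delta e^v=-\alpha ve^v$ is Lipschitz.
Lemma \ref{lem:Bochner} for $e^v$ shows that $|\nabla v|^2=e^{-2v}|\nabla e^v|^2$ lies in $W^{1,2}\cap L^\infty$.
So do $g$ and $h$, and therefore Lemma \ref{lem:Bochner} applies to $v$.

\item \emph{A linear inequality for $g$.}
Let $0\le\phi\in W^{1,2}\cap L^\infty$.
Lemma \ref{lem:Bochner} for $v$ and the definition of $\Delta v$ give
\[
-\int\langle\nabla g,\nabla\phi\rangle\,dm\ge\int\big(B(v)-\gamma h\big)\phi\,dm.
\]
Using the two identities in \eqref{eq:linear} in turn, and then minimizing the quadratic polynomial in $h$, we find
\begin{align*}
B(v)-\gamma h+2\langle\nabla v,\nabla g\rangle
&=\frac2Nh^2+2(1-\beta)K|\nabla v|^2-\gamma h\\
&=\frac2Nh^2-\frac{(2-\beta)\gamma}{\beta}h+\kappa g\\
&\ge\kappa g-\frac{N(2-\beta)^2\gamma^2}{8\beta^2}=\kappa(g-M).
\end{align*}
Consequently,
\begin{equation}\label{eq:sub}
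\int\big(2\phi\langle\nabla v,\nabla g\rangle-\langle\nabla g,\nabla\phi\rangle\big)\,dm\ge\kappa\int(g-M)\phi\,dm.
\end{equation}

\item \emph{The test function.}
Let $\psi:=(g-M)_+$ and take $\phi=e^{2v}\psi$, which is admissible by Step 1.
The Leibniz and chain rules give $\langle\nabla g,\nabla\phi\rangle=2\phi\langle\nabla v,\nabla g\rangle+e^{2v}|\nabla\psi|^2$.
Hence \eqref{eq:sub} becomes
\[
-\int e^{2v}|\nabla\psi|^2dm\ge\kappa\int e^{2v}\psi^2dm.
\]
Since $\kappa>0$, we conclude that $\psi=0$, that is, $g\le M$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LY}]
The estimate follows from Corollary \ref{cor:log} and Theorem \ref{thm:LY}.
If $0<\alpha_2\le K$, let $\beta$ increase to $\alpha_2/K$ along a sequence.
Then $\alpha_2-\beta K\to0$, and the second expression in \eqref{eq:M} shows that $M\to0$, including when $\alpha_2=K$.
So $|\nabla v|=0$, and $u$ is constant by \ref{P1}.
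\end{proof}

\end{document}
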